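# A short proof that cross and sphere blocking characterize the round sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt and Souto proved that a closed Riemannian manifold with cross blocking and sphere blocking is a round sphere. Most of their proof goes into constructing a short closed geodesic, using two mountain-pass arguments at a nearest cut point. We obtain this geodesic from one minimization over the unit tangent bundle: among all geodesic segments of a fixed length slightly larger than the injectivity radius, take one whose endpoints are closest.

## 1. Introduction

Let $M$ be a closed connected smooth Riemannian manifold of dimension $n$, with injectivity radius $\rho$ and diameter $D$. We assume $n\ge2$, since the theorem below is trivial for circles.

A *segment* is a nonconstant unit speed geodesic $[0,a]\to M$, and a *loop* is a segment whose endpoints coincide. A *light ray* from $x$ to $y$ is a segment from $x$ to $y$ whose interior avoids $x$ and $y$. The *blocking number* $b(x,y)$ is the least size of a set that meets the interior of every light ray from $x$ to $y$. The manifold has

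- *cross blocking* if $b(x,y)\le 2$ whenever $0<d(x,y)<D$;
- *sphere blocking* if $b(x,x)=1$ for all $x$.

**Theorem** (Schmidt–Souto [SS]). *$M$ has cross blocking and sphere blocking if and only if it is isometric to a round sphere.*

### Previous work

Lafont and Schmidt [LS] conjectured the theorem. They proved it for *Blaschke manifolds*, those with $\rho=D$. They also proved it in some cases where a regularity assumption on the blocking points rules out conjugate points at distances strictly between $0$ and $D$.

The only proof of the full theorem that I know is that of [SS]. Assuming $\rho<D$, it constructs a simple closed geodesic shorter than $2D$, and then gets a contradiction from a chord of this geodesic.

The construction is the main difficulty. Klingenberg's lemma [K] provides the closed geodesic only when the relevant cut point is not conjugate, and Xu's refinement [X] still needs one minimizing segment with nonconjugate endpoints. Schmidt and Souto therefore set up a gradient semiflow and a mountain-pass lemma on spaces of broken geodesics. They then study a nearest cut point in three stages:

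1. A first mountain pass shows that the exponential map is locally injective on the tangent cut locus.
2. A topological argument produces a second minimizing segment.
3. A second mountain pass, with explicit homotopies and energy estimates, shows that the two segments join smoothly.

### What is new

Proposition 3 below replaces this entire construction. The idea is to work *beyond* the cut locus. The endpoints of a nonminimizing segment are also joined by a minimizing one, so cross blocking leaves room for only one short nonminimizing segment between two points. Hence $\exp_p$ is injective on the **open** set of short nonminimizing vectors. This is enough for a first variation argument in the style of Klingenberg. We need no analysis of the cut locus, no energy estimates, and no case distinction about conjugate points.

The passage from the closed geodesic to the theorem (Section 3) follows the ideas of [LS] and [SS]. It is proved here in full, and the proof uses no result of either paper.

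Besides textbook geometry and topology, we quote three classical results.

**(A)** [G] Consider the Hilbert manifold of $H^1$ paths in $M$ with both endpoints on a given closed submanifold. The energy satisfies the Palais–Smale condition there. Its critical points are the constant paths and the geodesics orthogonal to the submanifold at both ends.

**(B)** [B, Corollary 5.42] If $\rho=D$, then every geodesic of $M$ is simple and closed, of length $2D$.

**(C)** (Berger, Kazdan, Weinstein, Yang; see [B, Appendices D and E], [We], [Y].) If $\rho=D$ and the cut locus of every point is a single point, then $M$ is a round sphere.

The original proof also rests on (B), (C) and the Morse theory in (A). Some form of (C) is unavoidable: a manifold as in (C) has both blocking properties (see [LS, Proposition 3.6] for cross blocking), so the theorem implies (C).

## 2. A short closed geodesic

We begin with a standard observation.

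**Lemma 1.** *Every loop has length at least $2\rho$, so segments shorter than $2\rho$ are embedded. Two distinct segments from $x$ to $y$, each shorter than $2\rho$, have disjoint interiors.*

*Proof.* Suppose two geodesics from $x$ to the same point have total length less than $2\rho$. Then both stay in the open ball of radius $\rho$ about $x$. A geodesic from $x$ leaves this ball at time $\rho$, so both are shorter than $\rho$, and therefore they coincide. Taking one of them to be constant proves the first assertion.

Now let $\alpha\ne\beta$ be segments from $x$ to $y$, each shorter than $2\rho$. Their initial velocities differ, since otherwise the longer one would pass through $y$ twice. Likewise their terminal velocities differ. A common interior point would thus cut them into two pairs of distinct segments with common endpoints. Each pair has total length at least $2\rho$, whereas $\alpha$ and $\beta$ have total length less than $4\rho$. ∎

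The next lemma says that the usual conclusion of the Gauss lemma holds wherever $\exp_p$ is injective. It is immediate from the classical theorem that $\exp_p$ is never injective near a conjugate vector (Morse–Littauer [ML], Savage [S], Warner [Wa]). We give a direct proof, which is a weak form of the Hilbert integral argument of Morse and Littauer.

**Lemma 2.** *Suppose $\exp_p$ is injective on an open ball $B\subset T_pM\setminus\{0\}$. Then $V=\exp_p(B)$ is open, and the function $r$ defined on $V$ by $r(\exp_p v)=|v|$, $v\in B$, is $C^1$. Its gradient at $\exp_p v$ is the terminal velocity of the segment $t\mapsto\exp_p(tv/|v|)$, $0\le t\le |v|$.*

*Proof.* By invariance of domain, $V$ is open and $f=\exp_p|_B\colon B\to V$ is a homeomorphism. So $r$ is continuous, and so is the $1$-form $\omega$ on $V$ dual to the field of terminal velocities. The Gauss lemma, which holds at every nonzero vector, says that $f^*\omega=d|v|$.

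Orient $B$ and $V$ so that $f$ preserves orientation. For every smooth $(n-1)$-form $\eta$ with compact support in $V$,
$$
\int_V (r\,d\eta+\omega\wedge\eta)=\int_B f^*(r\,d\eta+\omega\wedge\eta)=\int_B d\big(|v|\,f^*\eta\big)=0 .
$$
The change of variables is valid because the critical values of $f$ have measure zero and the pulled-back form vanishes at the critical points. Thus $dr=\omega$ in the sense of distributions. Since $r$ and $\omega$ are continuous, $r$ is $C^1$ with differential $\omega$. ∎

**Proposition 3.** *Let $\rho<R\le2\rho$, and suppose that no two points of $M$ are joined by three distinct segments shorter than $R$. Then $M$ has a simple closed geodesic shorter than $2R$.*

*Proof.* Fix $c$ with $\rho<c<R$. By compactness of the unit tangent bundle, among all segments of length $c$ there is one, $\gamma\colon[0,c]\to M$, whose endpoints $p=\gamma(0)$ and $q=\gamma(c)$ are closest. Put $\ell=d(p,q)$. Lemma 1 gives $\ell>0$. Since $c>\rho$, some segment of length $c$ is not minimizing, so $\ell<c$. Let $\sigma\colon[0,\ell]\to M$ be a minimizing segment from $p$ to $q$.

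The vector $c\gamma'(0)$ lies in the open set
$$
U=\{v\in T_pM:\ d(p,\exp_p v)<|v|<R\}.
$$
The map $\exp_p$ is injective on $U$. Indeed, two vectors of $U$ with the same image would give two nonminimizing segments shorter than $R$ with the same endpoints, and a minimizing segment would be a third.

Apply Lemma 2 to a ball in $U$ centered at $c\gamma'(0)$. The level set $S=\{r=c\}$ is a $C^1$ hypersurface through $q$ with normal $\gamma'(c)$ there. Every point of $S$ is joined to $p$ by a segment of length $c$, so by the choice of $\gamma$ it has distance at least $\ell$ from $p$. Thus $\sigma$ is a shortest path from $p$ to $S$. By the first variation formula it meets $S$ orthogonally, so $\sigma'(\ell)=\pm\gamma'(c)$.

With the plus sign, $\sigma$ would be the final part of $\gamma$. This would give $\gamma(c-\ell)=p$, although $\gamma$ is embedded. Hence
$$
\sigma'(\ell)=-\gamma'(c).
$$
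The reverse of $\gamma$ solves the same minimization problem, so the same argument gives $\sigma'(0)=-\gamma'(0)$.

Therefore $\gamma$ followed by the reverse of $\sigma$ is a closed geodesic, of length $c+\ell<2R\le4\rho$. It is simple, because a double point would split it into two loops, each of length at least $2\rho$. ∎

## 3. Proof of the theorem

We need the classical fact that a closed geodesic has a chord (compare [CE, Theorem 8.14]). We recall the standard proof.

**Lemma 4.** *For every simple closed geodesic $\Gamma\subset M$ there is a segment with both endpoints on $\Gamma$ and with interior disjoint from $\Gamma$.*

*Proof.* It suffices to find a segment with endpoints on $\Gamma$ that starts orthogonally to $\Gamma$, and to stop it at its first return to $\Gamma$.

Suppose there is none. By (A), the energy on paths with endpoints on $\Gamma$ has no positive critical value. Its negative gradient flow therefore makes the paths of any compact family uniformly as short as we like, while fixing the constant paths.

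Slice a $k$-disc $\Delta$ by parallel lines, so that a smooth map $(\Delta,\partial\Delta)\to(M,\Gamma)$ becomes such a family. The flow deforms it, as a map of pairs, into a tubular neighborhood of $\Gamma$, which deformation retracts onto $\Gamma$. So $\pi_k(M,\Gamma)$ is trivial for all $k\ge1$, and the inclusion $\Gamma\to M$ is a homotopy equivalence. This is impossible, since $H_n(M;\mathbb Z/2)\ne0=H_n(\Gamma;\mathbb Z/2)$. ∎

*Proof of the theorem.* On a round sphere, two distinct nonantipodal points are joined by exactly two light rays. The light rays from a point to itself are the great circles through it, and its antipode blocks them all. So both blocking properties hold.

Conversely, let $M$ have cross blocking and sphere blocking.

**Step 1: $\rho=D$.** Suppose that $\rho<D$, and put $R=\min(D,2\rho)$. If three distinct segments shorter than $R$ joined $x$ to $y$, then by Lemma 1 they would be light rays with disjoint interiors, and we would have $0<d(x,y)<D$. Cross blocking forbids this. So Proposition 3 gives a simple closed geodesic $\Gamma$ shorter than $2D$.

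Let $\tau$ be a segment as in Lemma 4, with endpoints $x,y\in\Gamma$.

- If $x=y$, then $\tau$ and $\Gamma$ are two light rays from $x$ to itself with disjoint interiors. This contradicts sphere blocking.
- If $x\ne y$, then $\tau$ and the two arcs of $\Gamma$ are three light rays from $x$ to $y$ with disjoint interiors. Since $d(x,y)\le\frac12\operatorname{length}(\Gamma)<D$, this contradicts cross blocking.

Hence $\rho=D$.

**Step 2: every cut locus is a point.** Fix $p\in M$. Let $z$ be a point that blocks all light rays from $p$ to itself, and put $\delta=d(p,z)$.

By (B), each unit vector $v\in T_pM$ is tangent to a simple closed geodesic of length $2D$. This geodesic is a light ray from $p$ to itself, so its interior contains $z$. In particular $\delta>0$. Both halves of the geodesic are minimizing, so
$$
z\in\{\exp_p(\delta v),\ \exp_p(-\delta v)\}\qquad\text{for every unit vector } v\in T_pM .
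$$
If $\delta<D=\rho$, then $\exp_p$ is injective on the sphere of radius $\delta$, and at most two unit vectors can satisfy this condition. That is impossible, since $n\ge2$.

So $\delta=D$, and $z=\exp_p(Dv)=\exp_p(-Dv)$ for every unit vector $v$. Thus the cut locus of $p$ is $\{z\}$. By (C), $M$ is a round sphere. ∎

**Remark.** The argument also recovers the exact statement of the key proposition of [SS], which is used there to classify surfaces with cross blocking. Suppose $M$ has cross blocking and $\rho<D$. Then Proposition 3 applies for all $R$ slightly larger than $\rho$ and gives closed geodesics with lengths in $[2\rho,2R)$. As $R\downarrow\rho$, a subsequence converges to a closed geodesic of length exactly $2\rho$, which is simple by Lemma 1.
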